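# Two runs added, one run deleted: exact optimality in order-of-addition experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgiou, Evangelaras and Stylianou proved that an order-of-addition orthogonal array with one added run is optimal among all designs of its size. We prove the same for two suitably chosen added runs, for every array on $m\ge4$ components, and we construct the two runs. We also prove that an array with one run deleted is D-optimal whenever $n\ge 2p-5$, where $n$ is the run size and $p$ the number of parameters. This is known to fail at the next possible value, $n=2p-9$. Both theorems have versions for foldover designs. Finally, we show that no larger fixed number of runs can be added or deleted optimally in general.

## 1. Introduction

### 1.1 Setting

Throughout,
$$m\ge4,\qquad \nu=m+1,\qquad q=\binom m2,\qquad p=q+1 .$$
For an order $a$ of the components $1,\dots,m$ and $i<j$, put $z_{ij}(a)=1$ if $i$ precedes $j$, and $z_{ij}(a)=-1$ otherwise. The pairwise ordering model has mean $\beta_0+z(a)^\top\beta$. The reverse of $a$ is written $\tilde a$. A *design of size $n$* is a multiset $D$ of $n$ orders.

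We treat two settings together.

- **Ordinary setting.** Put $d=p$ and $x(a)=(1,z(a)^\top)^\top$. The size is the number of runs.
- **Foldover setting.** Put $d=q$ and $x(a)=z(a)$. Each $a\in D$ stands for the two runs $a,\tilde a$, so the size is the number of foldover pairs. Optimality means optimality among foldover designs.

Write $\mathbb E$ for the average over all $m!$ orders, and put
$$M=\mathbb E\,xx^\top,\qquad S_D=\sum_{a\in D}x(a)x(a)^\top,\qquad A_D=M^{-1/2}S_DM^{-1/2}.$$
An *array of size $N$* is a design with $S_D=NM$. This is an order-of-addition orthogonal array [13] or, in the second setting, a foldover one. Its size is a multiple of 12 (Lemma 5).

Call $\varphi\in C^2(0,\infty)$ *admissible* if $\varphi''$ is positive and strictly decreasing. The corresponding criterion is to minimise $\operatorname{tr}\varphi(A_D)$, with value $+\infty$ for singular designs. These are essentially Cheng's type 1 criteria [2]. The choice $\varphi(x)=-\log x$ gives D-optimality, and $\varphi(x)=1/x$ gives I-optimality.

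Finally, put
$$c(a,b)=x(a)^\top M^{-1}x(b),\qquad \delta=\min_t\Big|d-\frac{6t}{\nu}\Big|,\tag{1}$$
where $t$ ranges over all integers if $\nu$ is odd and over the even integers if $\nu$ is even. In particular $\delta\le 6/\nu$.

### 1.2 Previous results

The best general result is Theorem 1 of Georgiou, Evangelaras and Stylianou [5]. In either setting, an array with **one** order added is D-optimal and I-optimal. It also maximises $\lambda_{\min}(A_D)$ and minimises $\operatorname{tr}(A_D-nI)^2$. That paper leaves three related questions open.

1. *Two added runs.* In the ordinary setting, a pair with $|c(a,b)|=\delta$ is best among additions to an array [5, Proposition 3]. Optimality among all designs was known only for three components and, by enumeration, for $(m,n)=(4,14)$.
2. *Existence of the pair.* Such a pair was known for $m\le30$.
3. *One deleted run.* Tsai [11] stated that an array with one run deleted is always D-optimal. This is false for $(m,n)=(5,11),(6,23),(7,23)$ [5, Table 3], and it was verified only in a few cases with $m\le4$. It is asked in [5] whether the inequality from the theory of two-level designs governs this problem too.

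For two-level designs, where $M=I$, the case $n\equiv2\pmod4$ is due to Ehlich [3] and Wojtas [14]; see also [1, 6, 8]. For $n\equiv3\pmod 4$, the condition $n\ge2p-5$ is due to Galil and Kiefer [4], and the trace criterion is treated by Sathe and Shenoy [10]. Those bounds compare a moment matrix with the identity, so they do not give sharp bounds when applied to $S_D$.

### 1.3 New results

Theorems 1–3 hold in both settings. Competing designs are arbitrary and may repeat orders.

**Theorem 1 (two added runs).** Let $D_0$ be an array of size $N$, and let $|c(a,b)|=\delta$. Among all designs of size $n=N+2$, the design $D_0\cup\{a,b\}$

- minimises $\operatorname{tr}\varphi(A_D)$ for every admissible $\varphi$;
- maximises $\lambda_{\min}(A_D)$;
- minimises $\operatorname{tr}(A_D-nI)^2$.

In particular,
$$\max_D\det A_D=N^{d-2}\{(N+d)^2-\delta^2\},\qquad \min_D\operatorname{tr}(A_D-nI)^2=2d(d-2)+2\delta^2 .$$
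For any admissible $\varphi$, a design $D$ is optimal if and only if $S_D=NM+x(a')x(a')^\top+x(b')x(b')^\top$ for some orders with $|c(a',b')|=\delta$.

**Theorem 2 (the pair exists).** Let $a=(1,\dots,m)$. For every $m\ge4$ there is an explicit order $b$ with $|c(a,b)|=\delta$. If $m\ge5$, it can be chosen so that some component $i$ immediately precedes $i+1$.

**Theorem 3 (one deleted run).** Let $N$ be a multiple of 12, and let $D$ be any design of size $n=N-1$.

(a) If $n\ge2d-5$, then $\det A_D\le N^{d-1}(N-d)$. Equality holds if and only if $S_D=NM-x(a)x(a)^\top$ for some order $a$.

(b) If $N\ge\frac{7+\sqrt{17}}4\,d$, then $\operatorname{tr}A_D^{-1}\ge\frac{d-1}N+\frac1{N-d}$.

Hence an array with any one order deleted is D-optimal in case (a) and I-optimal in case (b).

In the ordinary setting $n=2p-7$ never occurs, because $3\nmid m(m-1)-4$. The counterexample $(m,n)=(6,23)$ has $n=2p-9$, so the range in (a) cannot be extended to the next possible value. Together with the counterexamples in [5], part (a) settles the ordinary deletion problem for $m=4,5,6$: the only failures are $(m,n)=(5,11)$ and $(6,23)$.

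The last theorem shows that the list of modifications is complete.

**Theorem 4 (no other modification works in general).** Consider the ordinary setting, and let $N$ be a multiple of 12.

(a) Let $m\ge5$. If $N$ is sufficiently large or is a multiple of $m!$, no array of size $N$ with two runs deleted is D-optimal.

(b) Let $k\ge3$ and $m\ge20^k(2^{k+1}+2)$. If $N$ is sufficiently large, no array of size $N$ with $k$ runs added, or with $k$ runs deleted, is D-optimal.

Arrays exist for all large multiples $N$ of 12 (Lemma 5). Thus a D-optimal design of size $N+r$ can be obtained from an array by adding or deleting $|r|$ runs, for every $m$ and all large such $N$, **exactly when $r\in\{-1,0,1,2\}$**.

There is also a consequence for the model whose mean contains an arbitrary reversal-invariant term. For that model, every D-optimal design with an even number of at least $2q$ runs is a foldover design, and its information matrix is proportional to $S_D$ [5, Theorem 7 and Proposition 2]. The foldover designs of Theorems 1 and 3(a) are therefore D-optimal there among all designs.

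## 2. Preliminaries

### 2.1 Sizes of arrays

The first assertion below is known [5, 13]. The proof of the second uses the Varchenko–Gelfand basis [12] and the standard device of adding copies of the full design to a signed design.

**Lemma 5.** The size of an array is a multiple of 12. For fixed $m$ and $k$, every sufficiently large multiple of 12 is the size of an array that contains each order at least $k$ times.

*Proof.* The function $(1+z_{12}z_{23}+z_{12}z_{34}+z_{23}z_{34})/4$ is the indicator that $1,2,3,4$ occur in increasing or decreasing order. Its sum over an array of size $N$ is $N/12$, so $12\mid N$.

Put $y_{ij}=(1+z_{ij})/2$, and fix the relative order of $1,\dots,m-1$. The functions $1,y_{1m},\dots,y_{m-1,m}$ are then, in some order, the indicators that $m$ has position at least $1,2,\dots,m$. By induction on $m$, the $m!$ products
$$g_2g_3\cdots g_m,\qquad g_j\in\{1,y_{1j},\dots,y_{j-1,j}\},$$
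span the integer-valued functions on orders over $\mathbb Z$. Hence they form a $\mathbb Z$-basis.

The basis elements of degree at most two have means in $\{1,\frac12,\frac13,\frac14,\frac16\}$. So there are integers $n_a$ with $\sum_an_ag(a)=12\,\mathbb Eg$ for all these elements $g$. They span all polynomials in $z$ of degree at most two, because $z_{ij}^2=1$ and
$$z_{il}z_{jl}=1-z_{ij}z_{il}+z_{ij}z_{jl}\qquad(i<j<l).$$
Write $N=12s+t\,m!$ with $0\le12s<m!$, and give the order $a$ multiplicity $t+sn_a$. For large $N$ these multiplicities are at least $k$, and they define an array. ∎

### 2.2 An integer matrix

We use the representation by triples from [5, Lemma 2], which builds on an identity of Mee [7]. Put $z_{0j}=1$, and for $0\le i<j<k\le m$ define
$$u_{ijk}=z_{ij}-z_{ik}+z_{jk}=z_{ij}z_{ik}z_{jk}\in\{\pm1\}.$$
This is the orientation of $\{i,j,k\}$ in the circular order $(0,a_1,\dots,a_m)$. For $i<j<k<l$,
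$$u_{jkl}-u_{ikl}+u_{ijl}-u_{ijk}=0.\tag{2}$$

Let $\mathcal F$ consist of the $\binom\nu3$ functions $u_{ijk}$, each with weight $w_f=3/\nu$. In the ordinary setting, include also the constant function $1$, with weight $1$. The total weight is $d$.

Put $\xi_a=(\sqrt{w_f}\,f(a))_{f\in\mathcal F}$. Then $\xi_a=Px(a)$ for a fixed matrix $P$, and [5, Lemma 2] states that $P^\top P=M^{-1}$. Consequently
$$|\xi_a|^2=d,\qquad c(a,b)=\xi_a^\top\xi_b=d-\frac{6t}\nu,\tag{3}$$
where $t$ is the number of triples oriented differently by $a$ and $b$.

Let $D$ be a design of size $n$, and let $N$ be a multiple of 12. Define
$$F_{fg}=\sum_{a\in D}f(a)g(a)-N\,\mathbb E(fg),\qquad Q=\big(\sqrt{w_fw_g}\,F_{fg}\big)_{f,g\in\mathcal F}.$$
The matrix $W=PM^{1/2}$ has orthonormal columns, and $Q=W(A_D-NI)W^\top$. So **the eigenvalues of $Q$ are those of $A_D-NI$, together with zeros**. An array of size $N$ has $Q=0$. Adding or deleting an order $a$ changes $Q$ by $\pm\xi_a\xi_a^\top$.

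The entries of $M$ lie in $\{0,1,\pm\frac13\}$ [9], and each $f$ is an integer combination of the coordinates of $x$. Hence $N\,\mathbb E(fg)\in4\mathbb Z$. If $k_f$ is the number of $a\in D$ with $f(a)=-1$, it follows that
$$F_{ff}=n-N,\qquad F_{fg}\equiv n+2k_f+2k_g\pmod4.\tag{4}$$

Call a vector $h\in\mathbb R^{\mathcal F}$ *consistent* if its coordinates on triples satisfy the relations (2). Every row of $F$ is consistent. Put
$$\gamma=\frac{3(\nu-2)}\nu\in\Big[\frac95,3\Big).$$

**Lemma 6.** Let $h$ be a consistent integer vector.

(a) If all entries of $h$ are $\pm1$, then $h=\pm(f(a))_{f\in\mathcal F}$ for some order $a$.

(b) If $h$ is nonzero on some triple, then it is nonzero on triples of total weight at least $\gamma$. The same holds with "odd" in place of "nonzero".

*Proof.* (a) In the ordinary setting, first choose the sign of $h$ so that its entry at the constant function is $1$. The signs $h_{0ij}$ define a tournament on the components. By (2), $h_{ijk}=h_{0ij}-h_{0ik}+h_{0jk}$, which would be $\pm3$ on a cyclic triangle. So the tournament is transitive, and it defines the required order.

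(b) Adjoin to the given triple any one of the other $\nu-3$ labels. Relation (2) gives another triple with the same property, consisting of that label and two labels of the given triple. This yields $\nu-2$ distinct triples in all. ∎

## 3. Two added runs: proof of Theorem 1

For admissible $\varphi$ and $x>-N$, put
$$\psi(x)=\varphi(N+x)-\varphi(N)-\varphi'(N)x .$$
We need an inequality of Cheng's type that does not depend on the dimension.

**Lemma 7.** Suppose that $\lambda_i>-N$, that $\sum\lambda_i=s\ge0$, and that $\sum\lambda_i^2\ge s^2$. Then $\sum\psi(\lambda_i)\ge\psi(s)$. Equality holds only if at most one $\lambda_i$ is nonzero.

*Proof.* We have $\psi(x)=x^2g(x)$, where $g(x)=\int_0^1(1-t)\varphi''(N+tx)\,dt$ is positive and strictly decreasing. Also $\psi$ is increasing on $[0,\infty)$.

If some $\lambda_i\ge s$, that term alone is at least $\psi(s)$, and every other nonzero $\lambda_j$ contributes a positive amount. Otherwise all $\lambda_i<s$, and
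$$\sum\psi(\lambda_i)>g(s)\sum\lambda_i^2\ge\psi(s).\qquad∎$$

Let $D$ have size $n=N+2$. As in the Ehlich–Wojtas argument, split $\mathcal F$ into two classes by the parity of $k_f$. The constant function, if present, lies in the even class. Let $t$ be the number of triples in the odd class.

If $\nu$ is even, then $\prod u_{ijk}=\prod z_{ij}^{\nu-2}=1$ for every order. Multiplying over $a\in D$ gives $(-1)^t=1$. So for either parity of $\nu$, the number $c=d-6t/\nu$ satisfies $|c|\ge\delta$.

Let $Q_0$ and $Q_1$ be the diagonal blocks of $Q$ on the even and odd classes. By (4), $F_{ff}=2$, and $|F_{fg}|\ge2$ when $f,g$ lie in the same class. Therefore
$$\operatorname{tr}Q_0=d+c\ge0,\qquad\operatorname{tr}Q_1=d-c\ge0,\qquad\operatorname{tr}Q_i^2\ge(\operatorname{tr}Q_i)^2.\tag{5}$$
It follows at once that
$$\operatorname{tr}(A_D-nI)^2=\operatorname{tr}Q^2-4d\ge2d(d-2)+2\delta^2.\tag{6}$$

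Now suppose that $A_D$ is nonsingular, so that $Q+NI$ is positive definite. Choose orthonormal eigenbases of $Q_0$ and $Q_1$, and extend their vectors by zeros. For each such vector $e$, Jensen's inequality gives $e^\top\psi(Q)e\ge\psi(e^\top Qe)$, with equality only if $e$ is an eigenvector of $Q$. Sum over $e$, and then use (5), Lemma 7 and the convexity of $\psi$:
$$\begin{aligned}\operatorname{tr}\psi(Q)&\ge\operatorname{tr}\psi(Q_0)+\operatorname{tr}\psi(Q_1)\\&\ge\psi(d+c)+\psi(d-c)\\&\ge\psi(d+\delta)+\psi(d-\delta).\end{aligned}\tag{7}$$
Since $\operatorname{tr}Q=2d$ and $\psi(0)=0$, this says that
$$\operatorname{tr}\varphi(A_D)\ge(d-2)\varphi(N)+\varphi(N+d+\delta)+\varphi(N+d-\delta).\tag{8}$$
Taking $\varphi(x)=x^{-s}$ and letting $s\to\infty$ gives $\lambda_{\min}(A_D)\le N$.

The design $D_0\cup\{a,b\}$ has $Q=\xi_a\xi_a^\top+\xi_b\xi_b^\top$. By (3), the nonzero eigenvalues of this matrix are $d\pm\delta$. So this design attains all the bounds.

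It remains to describe equality in (8). Equality throughout (7) forces $|c|=\delta$, forces $Q$ to be block diagonal, and forces each block to have rank one. Since $F_{ff}=2$,
$$F=2hh^\top+2h'h'^\top=(h+h')(h+h')^\top+(h-h')(h-h')^\top,$$
where $h$ and $h'$ are sign vectors on the two classes, extended by zeros. They are multiples of rows of $F$, hence consistent. Lemma 6(a), applied to $h\pm h'$, gives $Q=\xi_{a'}\xi_{a'}^\top+\xi_{b'}\xi_{b'}^\top$ for two orders $a',b'$. Comparing eigenvalues gives $|c(a',b')|=\delta$. ∎

**Remarks.** The proof of (6) also applies when $n=N-2$. Thus (6) holds for all $n\equiv\pm2\pmod{12}$, and it is attained whenever the neighbouring array exists and $n=N+2$. The bound is asymptotic to $m^4/2$, whereas the bound in [5, Theorem 4] for these residues is asymptotic to $3m^3$.

For $m=4$ and $n=14$, Theorem 1 gives $\max\det S_D=15\,400\,960$ in the ordinary setting and $1\,152\,000$ in the foldover setting. Both values agree with the enumerations in [5].

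## 4. Constructing the pair: proof of Theorem 2

Put $T=\binom\nu3$ and $\varepsilon=d-q\in\{0,1\}$. Since $q=3T/\nu$,
$$d-\frac{6t}\nu=\varepsilon-\frac6\nu\Big(t-\frac T2\Big).\tag{9}$$

In a sequence of distinct real numbers, call three entries *bad* if, read from left to right, they form an odd permutation of their increasing arrangement. Given such a sequence of length $\nu$, relabel its entries increasingly by $0,\dots,m$ and rotate it into the form $(0,b_1,\dots,b_m)$. Neither operation changes which triples are bad. The number of bad triples is therefore the number $t$ in (3) for $a=(1,\dots,m)$ and $b$. It suffices to find a sequence whose value of $t$ attains the minimum in (1).

For $m=4$, take $b=(2,4,3,1)$, with $t=6$, in the ordinary setting. Take $b=(2,4,1,3)$, with $t=5$, in the foldover setting. From now on $k=\lfloor\nu/2\rfloor\ge3$.

For a permutation $\pi$ of $1,\dots,k$, define
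$$L(\pi)=(\pi_1,\dots,\pi_k,\;k+\pi_k,\dots,k+\pi_1).$$
Adding $k$ modulo $2k$ preserves the natural circular order of the values and reverses this sequence. So it exchanges bad triples with the others, and **exactly half of the triples of $L(\pi)$ are bad**. Also, $L(\pi)$ has exactly $\binom k2$ inversions.

**Case $\nu=2k$.** The integer $T/2=k(k-1)(2k-1)/3$ is even. By (9) we need $t=T/2+2j$, where $j$ is the integer nearest to $\varepsilon k/6$, with ties rounded down.

If $j=0$, take $L(\pi)$ with $\pi$ the identity.

If $j\ge1$, then $k\ge4$ and $k-j\ge3$. Let $\pi$ begin with $1,\,k-j+1$ and continue with the remaining values in increasing order. Interchange the first two entries of $L(\pi)$. Only the $2k-2$ triples containing both entries change status. Before the interchange $k-j-1$ of them are bad, and afterwards $k+j-1$ are. So $t=T/2+2j$.

In both constructions the entries $2,3$ are adjacent, so component 1 immediately precedes component 2 in $b$.

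**Case $\nu=2k+1$.** Let $J\subseteq\{1,\dots,k\}$, and let $\pi$ be any permutation that puts the values $1,\dots,|J|$ in the positions $J$. Place the new entry $|J|+\frac12$ in front of $L(\pi)$.

The bad triples containing the new entry correspond to the inversions of $L(\pi)$ after $2k$ has been added to each of the values $1,\dots,|J|$. Make these additions in increasing order of the values. Each one turns the smallest entry, say in position $i$, into the largest. This raises the number of inversions by $2k+1-2i$. Hence
$$t=\frac12\binom{2k}3+\binom k2+s=\frac{T-k^2}2+s,\qquad s=\sum_{i\in J}(2k+1-2i).$$

Thus $s$ can be any subset sum of $\{1,3,\dots,2k-1\}$. These sums are symmetric about $k^2/2$, and they include every integer in $[3,k^2-3]$. This is checked directly for $k=3,4$. For $k\ge4$ it passes from $k$ to $k+1$ by symmetry, since $k^2-3\ge(k+1)^2/2$.

By (9) we need an integer $s$ nearest to $k^2/2+\varepsilon(2k+1)/6$. For $k\ge3$ this number lies in $[3,k^2-3]$, so a suitable $J$ exists.

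For the adjacency claim, choose $i\in\{1,2\}$ for which the statement "$i\in J$ and $i+1\notin J$" is false. We can then choose $\pi$ with $\pi_i=\pi_{i+1}+1$. The entries $k+\pi_{i+1}$ and $k+\pi_i$ are adjacent in $L(\pi)$, and they become consecutive components in increasing order in $b$. ∎

## 5. One deleted run: proof of Theorem 3

### 5.1 An inequality for weighted integer matrices

**Lemma 8.** Let $G$ be a symmetric integer matrix, let $\mu_i>0$, and let $0\le\sigma\le1$. Put
$$K=(\sqrt{\mu_i\mu_j}\,G_{ij}),\qquad v=(\sqrt{\mu_i}),\qquad s_{ij}=\sum_l\mu_lG_{il}G_{jl},\qquad r_i=s_{ii}.$$
Assume that $I+K$ is positive definite and that
$$2|s_{ij}|\le|G_{ij}|\,(r_i+r_j-\sigma)\qquad\text{whenever }G_{ij}\ne0.\tag{10}$$
Then $H=v^\top K(I+K)^{-1}v$ and $\Phi_\tau=\operatorname{tr}\{K^2(I+\tau K)^{-1}\}$ satisfy
$$H\le\Phi_1,\qquad H\le\frac{2+\sigma}{2+2\sigma}\,\Phi_{2/3}.$$

*Proof.* Put
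$$y_i=\frac1{1+r_i},\qquad Y=\operatorname{diag}(y_i),\qquad\omega_{ij}=\mu_i\mu_jG_{ij}^2,\qquad R_{ij}=r_i+r_j .$$
Then $1-y_i=r_iy_i$ and $\sum_j\omega_{ij}=\mu_ir_i$. We use the inequality
$$\alpha^\top B^{-1}\alpha\ge2\alpha^\top\beta-\beta^\top B\beta,\tag{11}$$
valid for positive definite $B$.

Apply (11) with $B=I+K$, $\alpha=v$ and $\beta=Yv$. Since $G_{ij}\le G_{ij}^2$,
$$\begin{aligned}H=|v|^2-v^\top(I+K)^{-1}v&\le\sum_i\mu_i(1-y_i)^2+\sum_{i,j}\mu_i\mu_jG_{ij}y_iy_j\\&\le\sum_{i,j}\omega_{ij}(y_i-y_i^2+y_iy_j)=:U.\end{aligned}$$
By the symmetry of $\omega$ and the inequality $2y_iy_j\le y_i^2+y_j^2$,
$$U\le\sum_{i,j}\omega_{ij}y_i=\frac12\sum_{i,j}\omega_{ij}y_iy_j(2+R_{ij}).\tag{12}$$

Next let $0\le\tau\le1$. Apply (11) with $B=I+\tau K$ to each column $\alpha$ of $K$, taking $\beta=Y\alpha$, and sum over the columns. Using (10),
$$\begin{aligned}\Phi_\tau&\ge\sum_i\mu_ir_i(2y_i-y_i^2)-\tau\sum_{i,j}\mu_i\mu_jG_{ij}s_{ij}y_iy_j\\&\ge\sum_{i,j}\omega_{ij}\Big\{2y_i-y_i^2-\frac\tau2\,y_iy_j(R_{ij}-\sigma)\Big\}.\end{aligned}$$
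Subtract $U$, use $y_i-y_iy_j=y_iy_jr_j$, and symmetrise in $i,j$. This gives
$$\Phi_\tau-U\ge\frac12\sum_{i,j}\omega_{ij}y_iy_j\{(1-\tau)R_{ij}+\tau\sigma\}.\tag{13}$$
In particular $\Phi_1\ge U\ge H$.

By (10), $R_{ij}\ge\sigma$ whenever $\omega_{ij}\ne0$. For $R\ge\sigma$,
$$\frac{R+2\sigma}3-\frac{\sigma(2+R)}{2+\sigma}=\frac{2(R-\sigma)(1-\sigma)}{3(2+\sigma)}\ge0 .$$
So (12) and (13) give $\Phi_{2/3}-U\ge\frac\sigma{2+\sigma}U$. Together with $H\le U$, this proves the second bound. ∎

### 5.2 Checking the hypotheses

Let $D$ have size $n=N-1$, and put $\rho=d/N$. Under either hypothesis of Theorem 3 we have $\rho<1$. We may assume that $A_D$ is nonsingular.

Put $\epsilon_f=(-1)^{k_f}$. By (4),
$$\epsilon_f\epsilon_gF_{fg}=4G_{fg}-1$$
for a symmetric integer matrix $G$ with zero diagonal. In Lemma 8 take
$$\mu_f=4w_f/N,\qquad\sigma=4\gamma/N<1.$$
Then $\operatorname{tr}K=0$ and $|v|^2=4\rho$. Conjugation by $\operatorname{diag}(\epsilon_f)$ turns $I+Q/N$ into
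$$I+K-\tfrac14vv^\top.\tag{14}$$
The eigenvalues of (14) are those of $A_D/N$, together with ones. In particular, $I+K$ is positive definite.

To verify (10), suppose that $G_{fg}\ne0$, and write $R=r_f+r_g$. The vector
$$h_l=\epsilon_l(G_{fl}-G_{gl})=\tfrac14(\epsilon_fF_{fl}-\epsilon_gF_{gl})\qquad(l\in\mathcal F)$$
is integral and consistent, and $|h_f|=|h_g|=|G_{fg}|$. At least one of $f,g$ is a triple. There are two cases.

- **$h$ is odd on some triple.** By Lemma 6(b), both $G_{fl}-G_{gl}$ and $G_{fl}+G_{gl}$ are odd on a set of indices $l$ of $\mu$-weight at least $\sigma$. Hence $R\pm2s_{fg}\ge\sigma$. This gives (10), because $|G_{fg}|\ge1$.
- **$h$ is even on all triples.** Then $|G_{fg}|\ge2$. By Lemma 6(b), $|h_l|\ge2$ on a set of $\mu$-weight at least $\sigma$. Since $2|s_{fg}|\le R$, we get $2R\ge R-2s_{fg}\ge4\sigma$. Therefore $|G_{fg}|(R-\sigma)\ge2(R-\sigma)\ge R\ge2|s_{fg}|$.

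So Lemma 8 applies.

### 5.3 The determinant

By (14) and the matrix determinant lemma,
$$\det(A_D/N)=\det(I+K)\,(1-\rho+H/4),$$
and both factors are positive. For $y>-1$,
$$\log(1+y)\le y-\frac{y^2}{2(1+2y/3)} .$$
Indeed, the right side minus the left vanishes at $0$ and has derivative $y^3/\{(1+y)(3+2y)^2\}$. Since $\operatorname{tr}K=0$, it follows that $\log\det(I+K)\le-\Phi_{2/3}/2$. Lemma 8 now gives
$$\begin{aligned}\log\frac{\det(A_D/N)}{1-\rho}&\le-\frac{\Phi_{2/3}}2+\frac H{4(1-\rho)}\\&\le-\frac{\Phi_{2/3}}{4(1-\rho)}\Big\{1-2\rho+\frac\sigma{2+2\sigma}\Big\}\\&=-\frac{\Phi_{2/3}}{4(N-d)}\Big\{\frac2{1/\gamma+4/N}-(2d-N)\Big\}.\end{aligned}\tag{15}$$

We claim that the last expression in braces is positive. The hypothesis of (a) says that the even integer $2d-N$ is at most 4.

- If $2d-N\le2$, the claim follows from $1/\gamma+4/N\le\frac59+\frac13<1$.
- If $2d-N=4$, we are in the ordinary setting, because $3\nmid m(m-1)-4$. Then $N=m(m-1)-2$. For $m=4,\dots,10$ this equals $10,18,28,40,54,70,88$, none of which is a multiple of 12. So $m\ge11$, $\gamma\ge\frac52$ and $N\ge108$. Hence $1/\gamma+4/N\le\frac25+\frac1{27}<\frac12$, and the claim follows.

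Now $\Phi_{2/3}\ge0$, with equality only if $K=0$. So (15) gives $\det(A_D/N)\le1-\rho$, which is the bound in (a).

Equality forces $K=0$, that is, $F=-\epsilon\epsilon^\top$. Then $\epsilon$ is consistent, and Lemma 6(a) gives $Q=-\xi_a\xi_a^\top$ for some order $a$. Conversely, this matrix has the single nonzero eigenvalue $-d$, so it attains the bounds in both (a) and (b).

### 5.4 The trace of the inverse

Put $y=1-\frac14v^\top(I+K)^{-1}v=1-\rho+H/4>0$. Since $(I+K)^{-1}=I-K+K^2(I+K)^{-1}$, the Sherman–Morrison formula applied to (14) gives
$$N\operatorname{tr}A_D^{-1}-d=\Phi_1+\frac{|(I+K)^{-1}v|^2}{4y}\ge\Phi_1+\frac{(1-y)^2}{\rho y}.$$
The inequality is Cauchy–Schwarz. The last term is convex in $y>0$, so it is at least its tangent at $y=1-\rho$. Hence
$$N\operatorname{tr}A_D^{-1}-d\ge\frac\rho{1-\rho}+\Phi_1-\frac{2-\rho}{4(1-\rho)^2}\,H .$$
The hypothesis of (b) says that $\rho\le(7-\sqrt{17})/8$, which gives $0<(2-\rho)/\{4(1-\rho)^2\}\le1$. Since $\Phi_1\ge\max(H,0)$, the right side is at least $\rho/(1-\rho)$. This is the bound in (b). ∎

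## 6. Other modifications: proof of Theorem 4

We work in the ordinary setting. Let $e\in\mathbb R^{\mathcal F}$ be the unit vector at the constant function, so that $\xi_{\tilde a}=2e-\xi_a$.

Suppose that $i$ immediately precedes $j$ in $a$, and let $a'$ be obtained by interchanging them. Then $\xi_{a'}=\xi_a-2\eta_{ij}$, where $\eta_{ij}$ is the restriction of $\xi_a$ to the triples containing $i$ and $j$. This vector depends only on $(i,j)$, and $|\eta_{ij}|^2=\gamma$.

**(a)** Take $a,b$ and the common adjacent pair $(i,i+1)$ from Theorem 2, and write $\eta=\eta_{i,i+1}$. Expanding gives
$$\xi_a\xi_a^\top-\xi_{\tilde a}\xi_{\tilde a}^\top-\xi_{a'}\xi_{a'}^\top+\xi_{\tilde a'}\xi_{\tilde a'}^\top=4(e\eta^\top+\eta e^\top)=:B.\tag{16}$$
Let $\zeta$ be orthogonal to $e$ and $\eta$, and put $y=e+\eta+\zeta$. Expanding a $3\times3$ determinant in the orthogonal directions $e,\eta,\zeta$ gives, for real $\theta$,
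$$\det\Big(I+\frac{B-\theta yy^\top}N\Big)=1-\frac{\theta|y|^2}N+\frac{8\gamma(\theta-2)}{N^2}+\frac{16\theta\gamma|\zeta|^2}{N^3}.\tag{17}$$

Now take $y=(\xi_a+\xi_b)/2$ and $\chi=(\xi_a-\xi_b)/2$. Then $y=e+\eta+\zeta$, where $e,\eta,\zeta,\chi$ have disjoint supports. Moreover $\zeta\ne0$, because $|y|^2\ge(p-\delta)/2\ge5>1+\gamma$.

Choose an array of size $N$ containing every order. It exists by Lemma 5, or by repeating the full design, and $N\ge m!>2p$. Delete the three distinct orders $b,a',\tilde a$, and add $\tilde a'$. By (16), the resulting design has
$$Q=B-\xi_a\xi_a^\top-\xi_b\xi_b^\top=B-2yy^\top-2\chi\chi^\top .$$
By (17) with $\theta=2$,
$$\det(A_D/N)>\Big(1-\frac{2|y|^2}N\Big)\Big(1-\frac{2|\chi|^2}N\Big)=\frac{(N-p)^2-\delta^2}{N^2}.$$
An array with two orders $a_1,a_2$ deleted has $\det(A_D/N)=\{(N-p)^2-c(a_1,a_2)^2\}/N^2$. The parity argument of Section 3 gives $|c(a_1,a_2)|\ge\delta$, so this determinant is strictly smaller.

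**(b)** An array with orders $a_1,\dots,a_k$ added or deleted has $Q=\pm V$, where $V=\sum_l\xi_{a_l}\xi_{a_l}^\top$. If the positions of $i$ and $j$ in an order $a$ differ by $s$, counting the labels between them gives
$$|\eta_{ij}^\top\xi_a|=3\,|1-2s/\nu|.\tag{18}$$

Label each component by the $k$ integers $\lfloor20\cdot(\text{its position in }a_l)/\nu\rfloor$. There are at most $20^k$ labels, so some $2^{k+1}+2$ components share a label. Split them into $2^k+1$ disjoint ordered pairs. By (18), each pair has $|\eta_{ij}^\top\xi_{a_l}|>2.7$ for all $l$.

Two of these pairs have the same $k$ signs. Their vectors $\eta,\eta'$ have disjoint supports, and
$$\eta^\top V\eta'>2.7^2k>18>2\gamma^2 .$$
Put $C=4(\eta\eta'^\top+\eta'\eta^\top)$. Then $\operatorname{tr}C=0$ and
$$\operatorname{tr}(V-C)^2=\operatorname{tr}V^2-16\,\eta^\top V\eta'+32\gamma^2<\operatorname{tr}V^2.\tag{19}$$

Take an order in which both pairs are adjacent. Interchanges within the two pairs give four orders with vectors of the form $\xi\pm\eta\pm\eta'$. Exchanging the two with equal signs for the two with opposite signs changes $Q$ by $-C$, and the reverse exchange changes it by $C$. For large $N$, Lemma 5 gives an array containing every order at least $k+1$ times. So there is a design of size $N\pm k$ with $Q=\pm(V-C)$.

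For fixed $Q$,
$$\log\det(I+Q/N)=\frac{\operatorname{tr}Q}N-\frac{\operatorname{tr}Q^2}{2N^2}+O(N^{-3}).$$
By (19), the new design has the larger determinant when $N$ is large. There are finitely many choices of $a_1,\dots,a_k$, so one threshold for $N$ serves for all of them. ∎

## 7. Concluding remarks

Identity (17) also explains the threshold in Theorem 3(a). Take $\theta=1$ and $y=\xi_a$. By (16), the matrix $Q=B-\xi_a\xi_a^\top$ comes from a design of size $N-1$ with integer, possibly negative, multiplicities. It satisfies
$$\det(I+Q/N)=1-\frac pN+\frac{8\gamma}{N^3}\{2(p-1-\gamma)-N\}.$$
Since $\gamma<3$, this exceeds $1-p/N$ whenever $n\le2p-9$. Thus, for every $m$, integrality alone cannot extend the range of Theorem 3(a). For $m=6$ and $N=24$ the ratio to $1-p/N$ is $789/784$, exactly the ratio found by computer search in [5, Table 3].

We do not prove that a better design with nonnegative multiplicities exists in every case below the threshold. The D-optimal designs for $n\equiv3,\dots,10\pmod{12}$ also remain unknown in general.
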